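\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}
\def\one{\mathbf{1}}

\begin{document}

\title[Cutting the head and tail along cycles]{Cutting the head and tail of the colored Jones polynomial along cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a gluing formula for the tail of the colored Jones polynomial of an alternating link along an arbitrary cycle of its checkerboard graph. Along a triangle the tail is multiplicative, which answers a question of Garoufalidis, Norin and Vuong. Along a square it has a mutation symmetry, and longer cycles have none. As a consequence almost every triangulation of the sphere shares its tail with exponentially many others.
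\end{abstract}

\maketitle

\section{Introduction}

Let $J_{N,K}(q)$ be the colored Jones polynomial of a link $K$, with value $1$ on the unknot. If $K$ is alternating and $J_{N,K}(q)$ is divided by its lowest term, then its first $N$ coefficients are those of a power series that does not depend on $N$. This series is the \emph{tail} of $K$. Its existence was conjectured by Dasbach and Lin \cite{DL} and proved by Armond \cite{Arm} and by Garoufalidis and L\^e \cite{GL}. The \emph{head} is the tail of the mirror image, so all our statements have a counterpart for heads.

Armond and Dasbach \cite{AD} showed that the tail is determined by the $A$-checkerboard graph $G$ of a reduced alternating diagram, and that it does not see parallel edges. We denote it by $T_G$. They also showed that tails multiply when two graphs are glued along an edge. This rule says nothing about a $3$-connected graph. A first sign of further structure was found by Garoufalidis, Norin and Vuong \cite[\S 1.4]{GNV}. They observed that
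\begin{equation}\label{question}
T_{K_4}^2=T_{K_5^-}\,T_{K_3}
\end{equation}
holds modulo $q^{31}$, where $K_5^-$ is $K_5$ minus an edge, and asked whether it is an identity.

Our aim is to describe the behavior of the tail along \emph{every} cycle of $G$. All graphs will be planar, embedded, $2$-connected and without loops. Parallel edges are allowed. A \emph{$k$-disc} is such a graph whose unbounded face is bounded by a labeled cycle $v_1v_2\dots v_k$. Two $k$-discs $X$ and $Y$ can be glued along this cycle to a graph $X\cup Y$ on the sphere.

There are three steps. In the state sum of \cite{GL} a $k$-disc contributes a function of $k$ integers. We first show that this function is the image of a function of only $k-3$ integers under a transform that is the same for all discs (Theorem \ref{expansion}). This leads to the gluing formula. We write $|x|$ for the sum of the entries of a vector $x$.

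\begin{maintheorem}\label{main:gluing}
Let $k\geq 3$. Every $k$-disc $X$ has an amplitude $A_X:\Z^{k-3}\to\Z((q^{1/2}))$, depending on $X$ alone, such that for all $k$-discs $X$ and $Y$
$$T_{X\cup Y}=(q)_\infty^{\,k}\sum_{x\in\Z^{k-3}}q^{|x|}A_X(x)A_Y(x).$$
\end{maintheorem}

For two empty squares this is the identity of Ramanujan that is Theorem 1 of \cite{AD}.

Next we draw the consequences for short cycles.

\begin{maintheorem}\label{main:short}
\begin{enumerate}
\item If $G$ is obtained by gluing $G_1$ and $G_2$ along a triangular face of each, then
$$T_G=\frac{T_{G_1}T_{G_2}}{(q)_\infty}.$$
In particular (\ref{question}) holds.
\item Let $\sigma$ be a nontrivial symmetry of the $k$-gon, $k\geq 3$. Regluing by $\sigma$ preserves $T_{X\cup Y}$ for all $k$-discs $X$ and $Y$ if and only if $k=3$, or $k=4$ and $\sigma$ maps each diagonal to itself.
\end{enumerate}
\end{maintheorem}

Thus the inside of any $4$-cycle may be turned over about either diagonal. Unlike a Conway mutation of the link, this can change the isomorphism type of a $4$-connected graph.

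Finally we measure how much the tail forgets. A \emph{triangulation} is a simple graph on the sphere all of whose faces are triangles. We count triangulations up to isomorphism.

\begin{maintheorem}\label{main:many}
\begin{enumerate}
\item All but an exponentially small fraction of the triangulations with $n$ vertices share their tail with at least $1.4^n$ others.
\item For every $m\geq 3$ there are at least $\frac1{4m}\binom{2m}{m}$ different $4$-connected triangulations with $4m+2$ vertices that have the same tail.
\end{enumerate}
\end{maintheorem}

We do not obtain a full description of when two graphs have the same tail. In particular we do not know whether Theorem \ref{main:short}, together with Whitney flips and the rules of \cite{AD}, accounts for all coincidences.

Product formulas for tails of trivalent graphs were studied by Hajij \cite{Haj}. Many tails of small knots were evaluated by Garoufalidis and Vuong \cite{GV}, Keilthy and Osburn \cite{KO}, and Beirne and Osburn \cite{BO}. By \cite{AD2} the tail of an $A$-adequate link is a product of tails of alternating links, so our results apply to its factors. The transform mentioned above is built from the tetrahedron index of Dimofte, Gaiotto and Gukov \cite{DGG}, and the idea of placing integers on the diagonals of a polygon is borrowed from their 3D index. Our difference equations were suggested by the discrete conformal geometry of Bobenko, Pinkall and Springborn \cite{BPS}. No results from these two theories are needed for the proofs.

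Section \ref{sec:ground} recalls the state sum and proves the convergence lemma that justifies all later rearrangements. Section \ref{sec:cut} contains the difference equations and the proof of Theorem \ref{main:gluing}. In Section \ref{sec:identities} we compute some amplitudes and obtain $q$-series identities. Section \ref{sec:short} deals with triangles and squares and proves Theorem \ref{main:many}. The last section shows that the symmetries stop there.

\section{Preparing the ground}\label{sec:ground}

\subsection{Background on $q$-series}

We write $(z)_n=\prod_{j=0}^{n-1}(1-zq^j)$ and put $1/(q)_n=0$ for $n<0$. Then
\begin{equation}\label{step}
\frac1{(q)_{n-1}}=\frac{1-q^n}{(q)_n}\qquad\text{for all } n\in\Z.
\end{equation}
We use two classical summations \cite[(II.1), (II.5)]{GR}:
\begin{equation}\label{classical}
\sum_{n\geq0}\frac{z^n}{(q)_n}=\frac1{(z)_\infty},\qquad
\sum_{n\geq0}\frac{(-1)^nq^{n(n-1)/2}(s)_n}{(q)_n(t)_n}\Big(\frac ts\Big)^n=\frac{(t/s)_\infty}{(t)_\infty}.
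\end{equation}

The \emph{degree} of a series in $\Z((q^{1/2}))$ is its lowest exponent. A family of series is \emph{null} if for each $d$ only finitely many members have degree at most $d$. A null family can be summed, in any order and with any grouping.

\subsection{A state sum for the tail}

A \emph{state} assigns an integer $a_p$ to each face $p$ and an integer $b_v$ to each vertex $v$. Let $p$ have the vertices $v_1,\dots,v_l$ in cyclic order. Its \emph{corner numbers} are $n_i=a_p+b_{v_i}$, and its \emph{weight} is
\begin{equation}\label{weight}
w_p=(-q^{1/2})^{(l-2)a_p}\,\frac{q^{(n_1n_2+n_2n_3+\dots+n_ln_1)/2}}{(q)_{n_1}\cdots(q)_{n_l}}.
\end{equation}
For $l=2$ the exponent in the numerator is $n_1n_2$. The weight is unchanged if the cyclic order is reversed.

\begin{theorem}[{\cite[Theorem 1.10]{GL}; see \cite[\S 2.3]{GV} for this normalization}]\label{GL}
If the plane graph $G$ has $E$ edges, then
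$$\frac{T_G}{1-q}=(q)_\infty^E\sum q^{\sum_v b_v}\prod_p w_p .$$
The product is over all faces, and the sum is over all states with $a_p=0$ on the unbounded face.
\end{theorem}

The quadratic exponent is written differently in \cite{GV}. Expanding the products $n_in_{i+1}$ gives the form used there.

\begin{df}
Let $X$ be a $k$-disc, $k\geq2$, with $e$ edges that are not on the boundary cycle. Its \emph{relative tail} is
$$Z_X(b_1,\dots,b_k)=(q)_\infty^{\,e}\sum q^{\sum_{v\text{ inner}}b_v}\prod_{p\text{ bounded}}w_p .$$
Here $b_i=b_{v_i}$, and the sum is over the integers on the inner vertices and on the bounded faces.
\end{df}

We will also need relative tails \emph{with offsets}. This means that a fixed integer, which may depend on the corner, is added to each corner number in (\ref{weight}).

\begin{lem}\label{null}
Let $X$ be a disc with offsets. Fix $b_v$ on a set of vertices that includes both ends of some boundary edge. Give each remaining vertex a number $\kappa_v\in\{\frac12,1\}$. Then the terms
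$$q^{\sum\kappa_vb_v}\prod_{p\text{ bounded}}w_p,$$
indexed by the remaining $b_v$ and by the $a_p$, form a null family.
\end{lem}

\begin{proof}
A nonzero term has nonnegative corner numbers. Its degree is $Q+L$, where $Q\geq0$ is half the sum of the products of consecutive corner numbers, and
$$L=\sum\kappa_vb_v+\tfrac12\sum(l(p)-2)a_p.$$
Suppose that infinitely many terms have degree at most $d$. Divide their states by their Euclidean norms and pass to a limit $(\bar a,\bar b)\neq0$. Then $\bar b$ vanishes on the fixed vertices, and $\bar a_p+\bar b_v\geq0$ at every corner. Since $L\leq d$, we have $L(\bar a,\bar b)\leq0$. Since $Q\leq d-L$ grows at most linearly, every product of consecutive corner numbers vanishes in the limit. Therefore
$$\bar a_p=-\min(\bar b_u,\bar b_v)\qquad\text{for every edge $uv$ of a bounded face $p$.}$$
So bounded faces that share an edge have the same $\bar a_p$. The face along the given boundary edge has $\bar a_p=0$, and hence $\bar a=0$. Now $\bar b\geq0$ and $\sum\kappa_v\bar b_v\leq0$, so $\bar b=0$. This is a contradiction.
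\end{proof}

In particular $Z_X$ is well defined.

\subsection{The triangle}

Let $J(b_1,b_2,b_3)$ be $(q)_\infty$ times the relative tail of a single triangle. It is symmetric in its three arguments. Each of its nonzero terms has degree at least $a_p/2\geq -b_1/2$. Thus
\begin{equation}\label{bounded}
\deg J(b_1,b_2,b_3)\geq-b_1/2 .
\end{equation}
The function $J$ is the symmetric form of the tetrahedron index \cite{GvdV}, and the next lemma is its known quadratic identity \cite[\S2]{GHHR}. We include the short proof.

\begin{lem}\label{orth}
Fix $\alpha,\gamma\in\Z$ and let $u(n)=q^{n/2}J(\alpha,n,\gamma)$. The $u(n)$ form a null family of series of nonnegative degree, and
$$\sum_{n\in\Z}u(n)u(n+d)=\delta_{d,0}.$$
\end{lem}

\begin{proof}
Lowering all three arguments of $J$ by one multiplies $J$ by $-q^{1/2}$. So, up to a sign and a shift of $n$, we may assume that $\alpha\geq0$ and $\gamma=0$. Put $c=q^{(\alpha+1)/2}$. We compute in $\Z[z^{\pm1}][[q^{1/2}]]$. Summing first over the corner number $a+n$ and then over $a$, we obtain from (\ref{classical})
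$$\sum_n u(n)z^n=(q)_\infty\sum_{a\geq0}\frac{(-1)^aq^{a(a-1)/2}(c/z)^a}{(q)_a(q)_{a+\alpha}(czq^a)_\infty}=\frac{(c/z)_\infty}{(cz)_\infty}.$$
The substitution $z\mapsto1/z$ inverts the right-hand side.
\end{proof}

\section{The tail can be cut along any cycle}\label{sec:cut}

\subsection{Two difference equations}

A \emph{colored polygon} is a cycle of length $k\geq2$ with an integer $x_e$ on each edge. We consider functions $f(b)$ of one integer $b_v$ for each vertex, with values in $\Z((q^{1/2}))$. For a vertex $v$ and an edge $e=uv$ define
$$(S_vf)(b)=-q^{-1/2}f(b-\one_v),\qquad (\ell_ef)(b)=q^{(x_e-b_u-b_v)/2}f(b),$$
where $\one_v$ is the unit vector at $v$. Then
\begin{equation}\label{commute}
S_v\ell_e=q^{1/2}\ell_eS_v\quad\text{if $v$ is an end of $e$,}
\end{equation}
and all other pairs of these operators commute. If a walk $\pi$ has the edges $e_1,\dots,e_r$ and the intermediate vertices $p_1,\dots,p_{r-1}$, we put
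$$S_\pi=S_{p_1}\cdots S_{p_{r-1}},\qquad D_\pi=\sum_{j=1}^rS_{p_1}\cdots S_{p_{j-1}}\ell_{e_j}.$$

\begin{df}
The function $f$ is \emph{flat} if
\begin{equation}\label{homog}
f(b_1-1,\dots,b_k-1)=(-q^{1/2})^{k-2}f(b_1,\dots,b_k)
\end{equation}
and $D_\pi f=0$ for every walk $\pi$ that goes once around the polygon, in either direction.
\end{df}

One may think of $\ell_e$ as the length of a side and of $S_v$ as the turn at a vertex. Then $D_\pi f=0$ says that a Euclidean polygon closes up.

Given (\ref{homog}), it suffices to check one starting vertex for each direction. Indeed, (\ref{commute}) and (\ref{homog}) give $S_{v_1}\cdots S_{v_k}\ell_ef=\ell_ef$. So $D_\pi f=S_{v_2}D_{\pi'}f$ when $\pi$ starts with $v_1v_2$ and $\pi'$ is the same walk started at $v_2$.

\begin{proposition}\label{flat}
The relative tail of any disc is flat for the coloring by zeros.
\end{proposition}

This will follow from the first two of the following three lemmas.

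\begin{lem}\label{face}
The relative tail of a single face is flat for the coloring by zeros. For a triangle with arbitrary colors, the function $J(b_1+x_{23},\,b_2+x_{13},\,b_3+x_{12})$ is flat.
\end{lem}

For the second lemma let two discs be glued along a boundary path $\pi=p_0p_1\dots p_r$, with $r\geq1$ and $p_0\neq p_r$. For functions $g$ and $h$ on their boundary polygons put
$$\langle g,h\rangle=\sum_{b_{p_1},\dots,b_{p_{r-1}}}q^{b_{p_1}+\dots+b_{p_{r-1}}}\,g\,h .$$
This is a function on the boundary polygon of the union.

\begin{lem}\label{glue}
Let $f'$ and $f''$ be relative tails of the two discs, possibly with offsets. Suppose that they are flat for colorings that agree on $\pi$. Then $\langle f',f''\rangle$ is flat.
\end{lem}

\begin{lem}\label{bigon}
A flat function on a bigon is constant. It is zero if the two colors differ.
\end{lem}

\begin{proof}[Proof of Lemma \ref{face}]
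Equation (\ref{homog}) follows by shifting $a=a_p$. Write $w(a,b)$ for the weight (\ref{weight}). Let $n_{l+1}=n_1$ and $b_{l+1}=b_1$, and put
$$P_j=\prod_{i=2}^j(1-q^{-n_i}),\qquad 1\leq j\leq l+1 .$$
Let $2\leq j\leq l$. Lowering $n_2,\dots,n_j$ by one changes the quadratic exponent in (\ref{weight}) by
$$-(n_2+\dots+n_j)+\tfrac12(n_2-n_1+n_j-n_{j+1})+\tfrac12(j-2).$$
Together with (\ref{step}) this gives
$$w(a,b-\one_{v_2}-\dots-\one_{v_j})=(-1)^{j-1}q^{(j-2)/2}\,q^{(b_2-b_1+b_j-b_{j+1})/2}\,P_j\,w(a,b).$$
Hence, with $e_j=v_jv_{j+1}$,
$$S_{v_2}\cdots S_{v_j}\ell_{e_j}w=q^{(b_2-b_1)/2}q^{-b_{j+1}}P_j\,w=q^{(b_2-b_1)/2}q^a(P_j-P_{j+1})\,w .$$
This also holds for $j=1$. Lowering all corner numbers gives in the same way $w(a-1,b)=qP_{l+1}w(a,b)$. Summing over $j$ we find, for the walk $\pi=v_1\dots v_lv_1$,
$$D_\pi w=q^{(b_2-b_1)/2}\big(q^aw(a,b)-q^{a-1}w(a-1,b)\big).$$
The term $q^aw(a,b)$ vanishes for $a\ll0$, and its degree grows quadratically for $a\gg0$. So the sum over $a$ telescopes to zero. The other direction follows from the symmetry of the weight.

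For the second statement, translating $b$ by $(x_{23},x_{13},x_{12})$ commutes with each $S_v$. It turns each uncolored $\ell_e$ into the colored one, multiplied by the common factor $q^{-(x_{12}+x_{13}+x_{23})/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
Each pairing below is a finite linear combination of sums of the kind in Lemma \ref{null}, taken on the union of the two discs. A shift applied to one factor only changes offsets, and a factor $\ell_e$ lowers $\kappa_v$ from $1$ to $\frac12$ at the inner ends of $e$. So all of these sums converge and may be reindexed.

Let the polygons have $k'$ and $k''$ sides, so that the union has $k=k'+k''-2r$ sides. Lowering all of its boundary variables multiplies $\langle f',f''\rangle$ by $q^{-(r-1)}(-q^{1/2})^{k'+k''-4}=(-q^{1/2})^{k-2}$. This is (\ref{homog}).

Put $u=p_0$ and $v=p_r$. Let $\alpha$ be the rest of the first polygon, run from $u$ to $v$. Let $\beta$ be the rest of the second polygon, run from $v$ to $u$. Write $\ell_j$ for the operator of the edge $p_{j-1}p_j$ and $R_j=S_{p_j}\cdots S_{p_{r-1}}$, with $R_r=1$. We use the flatness of $f'$ along $\alpha$ followed by the reverse of $\pi$, and that of $f''$ along $\pi$ followed by $\beta$. These give
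$$D_\alpha f'=-S_\alpha S_v\sum_{j=1}^rR_j\ell_jf',\qquad S_vD_\beta f''=-\sum_{j=1}^rR_j^{-1}\ell_jf''.$$
Directly from the definitions,
$$S_v\langle g,h\rangle=-q^{1/2}\langle S_vg,S_vh\rangle,\qquad \langle g,R_j^{-1}h\rangle=\langle R_jg,h\rangle .$$
Since $D_{\alpha\beta}=D_\alpha+S_\alpha S_vD_\beta$, we obtain
\begin{align*}
D_{\alpha\beta}\langle f',f''\rangle&=\langle D_\alpha f',f''\rangle-q^{1/2}S_\alpha\langle S_vf',S_vD_\beta f''\rangle\\
&=-S_\alpha\sum_{j=1}^r\big\langle(S_vR_j\ell_j-q^{1/2}\ell_jS_vR_j)f',\,f''\big\rangle .
\end{align*}
The operator $S_vR_j$ shifts $p_j$ but not $p_{j-1}$. By (\ref{commute}) every summand vanishes. Exchanging the roles of $u$ and $v$ gives the other direction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{bigon}]
Let the vertices be $u,v$ and the colors $x,x'$. The two walks starting at $u$ give
$$q^{x/2}f(b)=q^{x'/2}f(b-\one_v),\qquad q^{x'/2}f(b)=q^{x/2}f(b-\one_v).$$
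If $x\neq x'$, then $f=0$. Otherwise $f$ does not depend on $b_v$, and by (\ref{homog}) it is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flat}]
We induct on the number of bounded faces, starting with Lemma \ref{face}. Suppose $X$ has more than one. By $2$-connectedness some path through the interior joins two different boundary vertices. It divides $X$ into smaller discs $X'$ and $X''$. If the path has $r$ edges, then $Z_X=(q)_\infty^r\langle Z_{X'},Z_{X''}\rangle$, and Lemma \ref{glue} applies.
\end{proof}

\subsection{Expanding a relative tail}

For two $k$-gons, $\langle\ ,\ \rangle$ now denotes the pairing along the path $v_1v_2\dots v_k$. It is a function of $b_1$ and $b_k$.

\begin{proposition}\label{pairing}
Let $X$ and $Y$ be $k$-discs, $k\geq2$. For all $b_1$ and $b_k$,
$$T_{X\cup Y}=(q)_\infty^{\,k}\,\langle Z_X,Z_Y\rangle .$$
\end{proposition}

\begin{proof}
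Double the edge $v_kv_1$ of $X\cup Y$. By \cite[Theorem 2]{AD} this does not change the tail. Make the new bigon the unbounded face. The result is a $2$-disc $W$ with $Z_W=(q)_\infty^{k-1}\langle Z_X,Z_Y\rangle$. By Proposition \ref{flat} and Lemma \ref{bigon}, $Z_W$ is constant. Theorem \ref{GL} and (\ref{classical}) now give
$$\frac{T_{X\cup Y}}{1-q}=(q)_\infty^2\,Z_W\sum_{b,b'\geq0}\frac{q^{bb'+b+b'}}{(q)_b(q)_{b'}}=(q)_\infty Z_W\sum_{b\geq0}q^b .\qedhere$$
\end{proof}

For $k=2$ the proposition reads $T_{X\cup Y}=(q)_\infty^2Z_XZ_Y$ with constants $Z_X$ and $Z_Y$. This is equivalent to the product formula of \cite{AD}.

Let $k\geq3$. Triangulate the $k$-gon by the diagonals at $v_1$ and give the edge $v_1v_j$ the color $x_j$, with $x_2=0$. All other edges get the color $0$. The \emph{fan} with these colors is
$$F_x(b)=\prod_{j=2}^{k-1}J(b_1,\;b_j+x_{j+1},\;b_{j+1}+x_j).$$
Up to a power of $(q)_\infty$ it is a relative tail with offsets. By Lemmas \ref{face} and \ref{glue} it is flat on the $k$-gon in which $v_1v_k$ has the color $x_k$. We identify $\Z^{k-3}$ with the set of those $x=(x_3,\dots,x_k)$ that have $x_k=0$.

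\begin{theorem}\label{expansion}
Let $X$ be a $k$-disc, $k\geq3$. For $x\in\Z^{k-3}$ the series
$$A_X(x):=\langle Z_X,F_x\rangle$$
does not depend on $b_1$ or $b_k$. The family $q^{|x|/2}A_X(x)$ is null, and
\begin{equation}\label{expand}
Z_X(b)=\sum_{x\in\Z^{k-3}}q^{|x|}A_X(x)F_x(b).
\end{equation}
For a second $k$-disc $Y$ we have $\langle Z_X,Z_Y\rangle=\sum_{x\in\Z^{k-3}}q^{|x|}A_X(x)A_Y(x)$.
\end{theorem}

\begin{proof}
For the moment let $x_k$ be arbitrary. By Proposition \ref{flat} and Lemma \ref{glue}, $\langle Z_X,F_x\rangle$ is flat on a bigon with the colors $0$ and $x_k$. By Lemma \ref{bigon} it is constant, and it vanishes unless $x_k=0$.

It remains to show that the fans form an orthogonal basis. Fix $b_1$ and $b_k$. For $2\leq j\leq k-1$ let $H_j$ act on null functions $\varphi$ of $(x_3,\dots,x_j,b_j,\dots,b_{k-1})$ by trading the variable $b_j$ for $x_{j+1}$:
$$H_j\varphi=\sum_{b_j}q^{(b_j+x_{j+1})/2}J(b_1,\,b_j+x_{j+1},\,b_{j+1}+x_j)\,\varphi .$$
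For fixed values of the other variables the kernel is $u(b_j+x_{j+1})$, with $u$ as in Lemma \ref{orth}. It has nonnegative degree and maps functions of finite support to null functions. Hence it maps null functions to null functions. The kernel is symmetric, and its square is the identity by Lemma \ref{orth}. So $H_j$ is inverted by the same kernel, and it preserves the bilinear form $\sum\varphi\varphi'$.

Write $b'=(b_2,\dots,b_{k-1})$. The composition $H=H_{k-1}\cdots H_2$ preserves the same form. Both $H$ and $H^{-1}$ have the kernel
\begin{equation}\label{kernel}
q^{(|b'|+|x|)/2}F_x(b),
\end{equation}
which has nonnegative degree. By Lemma \ref{null} the function $\varphi_X=q^{|b'|/2}Z_X$ is null. Its transform is
$$(H\varphi_X)(x)=q^{|x|/2}\langle Z_X,F_x\rangle .$$
This equals $q^{|x|/2}A_X(x)$ if $x_k=0$ and vanishes otherwise. The remaining claims say that $H\varphi_X$ is null, that $\varphi_X=H^{-1}H\varphi_X$, and that $\sum\varphi_X\varphi_Y=\sum H\varphi_X\,H\varphi_Y$.
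\end{proof}

Theorem \ref{main:gluing} follows from Proposition \ref{pairing} and Theorem \ref{expansion}.

\section{Rogers-Ramanujan type identities coming from cycles}\label{sec:identities}

Amplitudes can be computed by sending the vertex $v_1$ to infinity.

\begin{proposition}\label{limit}
$A_X(x)=\lim_{N\to\infty}Z_X(N,0,x_3,\dots,x_{k-1},0)$.
\end{proposition}

\begin{proof}
Consider a nonzero term of $J(N,\beta,\gamma)$. Unless the corner numbers $a+\beta$ and $a+\gamma$ both vanish, its degree is at least $N/2+a\geq N/2-\beta$. Hence $J(N,\beta,\gamma)$ tends to $(-q^{1/2})^{-\beta}\delta_{\beta,\gamma}$. It follows that $F_y(N,0,x_3,\dots,x_{k-1},0)$ tends to $q^{-|x|}\delta_{x,y}$. We may take the limit termwise in (\ref{expand}), because $q^{|y|/2}A_X(y)$ is null and (\ref{kernel}) has nonnegative degree.
\end{proof}

\begin{example}[Polygons]\label{polygon}
If $X$ is a single face, only the term $a=0$ survives in the limit. Thus
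$$A_X(x)=\frac{q^{(x_3x_4+\dots+x_{k-2}x_{k-1})/2}}{(q)_\infty\,(q)_{x_3}\cdots(q)_{x_{k-1}}}.$$
Two copies of $X$ give the checkerboard graph of the $(2,k)$-torus link. Its tail is a theta function for odd $k$ and a false theta function for even $k$ \cite[\S3]{AD}. With $m=k-3$, Theorem \ref{main:gluing} becomes
$$\sum_{n\geq0}(-1)^{kn}q^{kn(n+1)/2-n}(1-q^{2n+1})=(q)_\infty^{k-2}\sum_{y_1,\dots,y_m\geq0}\frac{q^{y_1y_2+\dots+y_{m-1}y_m+|y|}}{(q)_{y_1}^2\cdots(q)_{y_m}^2}.$$
The case $k=4$ is Ramanujan's identity. The general case is known as well. Such sums with double poles appear in the work of C\'ordova and Shao \cite{CS}, and they were evaluated by Jennings-Shaffer and Milas \cite{JM}.
\end{example}

Call a $4$-disc a \emph{bead}, with \emph{poles} $v_1,v_3$ and \emph{sides} $v_1v_2v_3$ and $v_1v_4v_3$. A \emph{necklace} is a graph on the sphere made of $m\geq2$ beads with common poles, glued side to side in cyclic order.

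\begin{theorem}\label{necklace}
The necklace with the beads $X_1,\dots,X_m$ has the tail
$$(q)_\infty^{2m}\sum_{x\in\Z}q^xA_{X_1}(x)\cdots A_{X_m}(x).$$
\end{theorem}

\begin{proof}
For a bead $X$, equation (\ref{expand}) reads
\begin{equation}\label{square}
Z_X(b)=\sum_{x\in\Z}q^xA_X(x)\,J(b_1,b_2+x,b_3)\,J(b_1,b_4+x,b_3).
\end{equation}
By (\ref{bounded}) the family $q^{x/2}A_X(x)J(b_1,b_4+x,b_3)$ is null in $x$. So Lemma \ref{orth}, applied in the variable $b_2$, gives
$$\sum_{b_2}q^{b_2}Z_X(b)\,J(b_1,b_2+x,b_3)=A_X(x)\,J(b_1,b_4+x,b_3).$$
In other words, $Z_X$ is the kernel of an operator from one side to the other, and $A_X(x)$ is its eigenvalue on a nonzero function that does not depend on $X$. Gluing beads $X$ and $Y$ along a side composes the operators and creates two inner edges. The order of summation is irrelevant by Lemma \ref{null}. Hence the new bead has the amplitude $(q)_\infty^2A_XA_Y$. Combine $X_1,\dots,X_{m-1}$ into one bead and apply Theorem \ref{main:gluing}.
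\end{proof}

\begin{example}
The empty bead has the amplitude $1/((q)_\infty(q)_x)$. By Proposition \ref{limit}, the square with the diagonal $v_2v_4$ has the amplitude $J(x,0,0)/(q)_\infty$. A necklace with $s$ beads of the first kind and $r$ of the second, in any order, therefore has the tail
$$(q)_\infty^{r+s}\sum_{x}q^x\,\frac{J(x,0,0)^r}{(q)_x^{\,s}}.$$
The sum is over $x\geq0$ if $s>0$, and over $\Z$ if $s=0$. For $r=0$ the graph is $K_{2,s}$, and for $s=0$ it is a bipyramid. For the octahedron, $r=4$ and $s=0$, we get $1-7q+13q^2+16q^3+\cdots$. This agrees with the formula for the first four coefficients in \cite{GNV}.
\end{example}

\section{Triangles and squares}\label{sec:short}

\begin{theorem}\label{symmetry}
The relative tail of a $3$-disc $X$ is $A_X\,J(b_1,b_2,b_3)$, and $T_X=(q)_\infty^2A_X$. The relative tail of a $4$-disc is invariant under $b_1\leftrightarrow b_3$ and under $b_2\leftrightarrow b_4$.
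\end{theorem}

\begin{proof}
For $k=3$ the sum (\ref{expand}) has a single term. The empty triangle has the amplitude $1/(q)_\infty$ by Example \ref{polygon}. Gluing it to $X$ and applying Theorem \ref{main:gluing} gives $T_X=(q)_\infty^2A_X$. For $k=4$, every term of (\ref{square}) has both symmetries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:short}(1), and of sufficiency in (2)]
View $G_1$ and $G_2$ as $3$-discs, with the given triangles bounding the unbounded faces. By Theorems \ref{main:gluing} and \ref{symmetry},
$$T_G=(q)_\infty^3A_{G_1}A_{G_2}=T_{G_1}T_{G_2}/(q)_\infty .$$
Two copies of $K_4$ give $K_5^-$, and $T_{K_3}=(q)_\infty$. This proves (\ref{question}).

Regluing by $\sigma$ permutes the arguments of $Z_X$ in Proposition \ref{pairing}. This includes reflections, since the weights do not depend on the orientation. The symmetries of the square that map each diagonal to itself are generated by $v_1\leftrightarrow v_3$ and $v_2\leftrightarrow v_4$. So Theorem \ref{symmetry} covers all the cases listed in (2).
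\end{proof}

\begin{cor}\label{pieces}
Cut a triangulation $G$ along all of its separating triangles into triangulations $G_1,\dots,G_t$. Then
$$T_G=(q)_\infty^{1-t}\,T_{G_1}\cdots T_{G_t}.$$
\end{cor}

\begin{proof}[Proof of Theorem \ref{main:many}]
(1) By Tutte's census \cite{Tut} there are $(256/27+o(1))^n$ triangulations with $n$ vertices, and $(27/4+o(1))^n$ of them have no separating triangle. Tutte counts rooted triangulations, which changes these numbers by a factor of at most $O(n)$.

By Corollary \ref{pieces} the tail depends only on the multiset of pieces. If $G_i$ has $j_i+3$ vertices, then $j_i\geq 1$ and $\sum j_i=n-3$. Let $s_j$ be the number of possible pieces with $j+3$ vertices. The number of multisets is the coefficient of $z^{n-3}$ in $\prod_{j\geq1}(1-z^j)^{-s_j}$, and this product converges for $|z|<4/27$. So at most $(27/4+o(1))^n$ different tails occur. Hence at most $(1.4\cdot27/4+o(1))^n$ triangulations share their tail with fewer than $1.4^n$ others. The claim follows from $1.4\cdot27/4=9.45<256/27$.

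(2) We use two kinds of beads. The first is the square with the diagonal $v_2v_4$. The second has an inner path $v_1\,p\,p'\,v_3$, with both $p$ and $p'$ joined to $v_2$ and to $v_4$. By Theorem \ref{necklace} all necklaces with $m$ beads of each kind have the same tail.

Such a necklace is a triangulation with $4m+2$ vertices in which every triangle bounds a face. So it is $4$-connected. The poles have valence $3m\geq9$, and all other vertices have valence at most $6$. Thus the graph determines its poles. It also determines the vertices between the beads, since these are the common neighbors of the poles. Therefore it determines the cyclic word of beads up to rotation and reflection. There are $\binom{2m}m$ words and $4m$ such symmetries.
\end{proof}

All of these graphs are reduced checkerboard graphs of alternating knots. Indeed, doubling the edge at a crossing between two different components of a link merges these components.

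\section{Longer cycles}

We close with the limits of Theorem \ref{main:short}.

\begin{proof}[Proof of necessity in Theorem \ref{main:short}(2)]
For $k\geq5$ every vertex is the common end of two diagonals. So a nontrivial symmetry moves some diagonal. It therefore suffices to show that a symmetry $\sigma$ that moves a diagonal $d$ does not preserve all tails.

Let $X=Y$ be the $k$-gon with the single diagonal $d$. After parallel edges are merged, $X\cup Y$ has $k+1$ edges, while the reglued graph has $k+2$. The coefficient of $q$ in the tail is minus the first Betti number of the reduced graph \cite{DL}. So the two tails differ.
\end{proof}

Along a square, the infinite sum in Theorem \ref{main:gluing} cannot be replaced by a finite one.

\begin{proposition}
There is no formula $T_{X\cup Y}=\sum_{i=1}^rB_i(X)C_i(Y)$ with finite $r$ and values $B_i(X),C_i(Y)\in\mathbb Q((q^{1/2}))$ that holds for all $4$-discs.
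\end{proposition}

\begin{proof}
Let $X_i$ consist of $i$ empty beads side by side, and put $\lambda_x=(q^{x+1})_\infty$. By Theorem \ref{necklace},
$$T_{X_i\cup X_j}=\sum_{x\geq0}q^x\lambda_x^{i+j}.$$
A formula with $r$ terms would make this matrix singular for $1\leq i,j\leq r+1$. A nonzero vector $(c_i)$ in its kernel gives a polynomial $P(\lambda)=\sum c_i\lambda^i$ with $\sum_{x\geq0}q^xP(\lambda_x)^2=0$. Every nonzero term of this sum has a positive lowest coefficient, so all terms vanish. The $\lambda_x$ are distinct, and therefore $P=0$. This is a contradiction.
\end{proof}

\end{document}
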